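\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vd}{\mathbf d}
\newcommand{\ve}{\mathbf e}
\newcommand{\vp}{\mathbf p}
\newcommand{\vq}{\mathbf q}
\newcommand{\vw}{\mathbf w}
\newcommand{\vre}{\varepsilon}
\newcommand{\mr}{M_{m,n}}
\newcommand{\dz}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\title[The sharp `almost all versus no' dichotomy]{The sharp form of the `almost all versus no' dichotomy in Diophantine approximation}
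\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11J13; 11J83; 37A17}

\begin{document}

\begin{abstract}
Kleinbock proved that a bound for the Diophantine exponent of one point of a connected analytic manifold of $m\times n$ matrices passes to almost every point, and asked whether the same holds for approximating functions. It does not, and we determine what is lost. If one point satisfies $\dist(Y\vq,\Z^m)\gg\|\vq\|^{-v}$ with $v>n$, then almost every point does so up to a factor $(\log\log\|\vq\|)^{n-1+\vre}$. The exponent $n-1$ is optimal, and we give the exact convergence test. For $v\le n$ the loss is a power of $\log\|\vq\|$ at finitely many explicit values of $v$, and a power of $\log\log\|\vq\|$ at all others.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Kleinbock. Let $\mr$ be the space of real $m\times n$ matrices. We use Euclidean norms and write $\dz z$ for the distance from $z$ to the nearest integer vector. A matrix $Y\in\mr$ is {\sl $\varphi$-approximable\/} if $\dz{Y\vq}\le\varphi(\|\vq\|)$ for infinitely many $\vq\in\Z^n$. Its Diophantine exponent $\omega(Y)$ is the supremum of those $v$ for which this holds with $\varphi(Q)=Q^{-v}$.

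\begin{thm}[{\cite[Theorem 1.4(a)]{K3}}]\label{thm:K}
Let $\cM\subset\mr$ be a connected analytic submanifold and $v\ge n/m$. If $\omega(Y_0)\le v$ for one $Y_0\in\cM$, then $\omega(Y)\le v$ for almost all $Y\in\cM$.
\end{thm}

So a lower bound for $\dz{Y_0\vq}$ passes to almost every point at the cost of a factor $\|\vq\|^{\vre}$. In \cite[\S4]{K3} it is asked whether a constant factor is enough: if $\sum Q^{n-1}\varphi(Q)^m<\infty$ and one point of $\cM$ is not $\varphi$-approximable, is almost every $Y\in\cM$ not $c\varphi$-approximable for some $c=c(Y)>0$?

Theorem \ref{thm:K} grew out of \cite{KM,K1,K2}, and almost sure exponents were later studied in much greater generality in \cite{ABRS,BS}. Less is known at scales finer than exponents. For $m=1$ the convergence case of the Khintchine--Groshev theorem holds on nondegenerate manifolds \cite{Be,BKM} and on affine subspaces with subcritical exponents \cite{Gh,BGGV}. For simultaneous and multiplicative approximation on affine subspaces see \cite{Hu,CSTY}; the first of these treats the critical exponent up to powers of the logarithm. The papers \cite{KSSY,SY} describe escape of mass for degenerate submanifolds of $\R^n$. For general $\cM$ and $v$, the best bound known to us is the one implicit in the proof of Theorem \ref{thm:K}, which loses a large power of $\log\|\vq\|$.

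We show that the answer to the question is negative, but that the loss is usually only a power of $\log\log\|\vq\|$.

\begin{dfn}
A matrix $Y$ is {\sl of type $\varphi$\/} if for some $c>0$ one has $\dz{Y\vq}\ge c\varphi(\|\vq\|)$ for all nonzero $\vq\in\Z^n$. When $\varphi(Q)=Q^{-v}$ we say {\sl of type $v$}. A function $\varphi:[1,\infty)\to(0,\infty)$ is {\sl regular\/} if $Q^n\varphi(Q)$ is non-increasing, $Q^w\varphi(Q)$ is non-decreasing for some integer $w$, and $\sum_Q Q^{n-1}\varphi(Q)<\infty$.
\end{dfn}

A matrix which is not $\varphi$-approximable is of type $\varphi$. Examples of regular functions are $Q^{-v}$ with $v>n$ and $Q^{-n}(\log eQ)^{-1-\vre}$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $m\ge1$ and $n\ge2$, let $\varphi$ be regular, let $\eta:\R\to(0,1]$ be non-increasing, and put
$$\tilde\varphi(Q)=\varphi(Q)\,\eta(\log\log Q)^{n-1}.$$
\begin{itemize}
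\item[(a)] Suppose $\sum_{j\ge1}\eta(j)<\infty$. If a connected analytic submanifold $\cM\subset\mr$ contains a point of type $\varphi$, then almost every $Y\in\cM$ is not $\tilde\varphi$-approximable.
\item[(b)] Suppose $\sum_{j\ge1}\eta(j)=\infty$. Then there is a polynomial embedding $F:\R\to\mr$ such that $F(x)$ is $\tilde\varphi$-approximable for every $x\in[0,1]$, and is not $\varphi$-approximable for almost every $x\in[2,3]$.
\end{itemize}
\end{thm}

Part (b) answers Kleinbock's question, already for lines in the plane. It also shows that $\varphi$-approximability obeys no zero-one law on connected analytic manifolds.

For power functions we can identify the scale of the loss in the whole range $v\ge n/m$. Call $v$ {\sl resonant\/} if $v=b/a$ with integers $1\le a\le m$, $1\le b\le n$, and put
$$L_v(Q)=\begin{cases}\log Q&\text{if $v$ is resonant,}\\ \log\log Q&\text{otherwise.}\end{cases}$$

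\begin{thm}\label{thm:all}
Let $v\ge n/m$.
\begin{itemize}
\item[(a)] There is $C=C(m,n)$ such that if a connected analytic submanifold $\cM\subset\mr$ contains a point of type $v$, then almost every $Y\in\cM$ is not $Q^{-v}L_v(Q)^{-C}$-approximable.
\item[(b)] Unless $n=1$ and $v>1$, statement {\rm(a)} is false when $C$ is replaced by a sufficiently small positive number.
\end{itemize}
\end{thm}

If $n=1$ and $v>1$ nothing is lost, by the Borel--Cantelli lemma applied to a nonconstant coordinate on $\cM$.

Theorem \ref{thm:all}(a) comes from a statement about orbits. Let $G=\SL_k(\R)$, and let $\delta(\Delta)$ be the length of a shortest nonzero vector of a discrete subgroup $\Delta\subset\R^k$. Given $g_t=\diag(e^{\tau_1t},\dots,e^{\tau_kt})\in G$, call $\beta\ge0$ {\sl resonant\/} if $-\beta$ is the average of a nonempty subfamily of $\tau_1,\dots,\tau_k$.

\begin{thm}\label{thm:dyn}
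There is $C=C(k)$ with the following property. Let $\cM\subset G$ be a connected analytic submanifold, and suppose that $\inf_{t\ge0}e^{\beta t}\delta(g_th_0\Z^k)>0$ for some $h_0\in\cM$. Then for almost every $h\in\cM$ and all large $t$,
$$e^{\beta t}\delta(g_th\Z^k)\ge\begin{cases}t^{-C}&\text{if $\beta$ is resonant,}\\(\log t)^{-C}&\text{otherwise.}\end{cases}$$
\end{thm}

For one-parameter groups this refines \cite[Theorem 1.7(a)]{K3}, where the right hand side is $e^{-o(t)}$. The resonant upper bounds in Theorems \ref{thm:all} and \ref{thm:dyn} need nothing beyond Kleinbock's argument and are included to complete the picture.

In \S\ref{sec:qn} we prove Theorem \ref{thm:dyn} by combining quantitative nondivergence with a gap principle. In \S\ref{sec:appl} we prove part (a) of Theorems \ref{thm:all} and \ref{thm:main}; the second needs a finer, multiscale argument. The examples for parts (b) are in \S\ref{sec:ex}. In \S\ref{sec:open} we answer the question of \cite{K3} on Dirichlet's theorem and say what remains open.

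\section{Quantitative nondivergence and Theorem \ref{thm:dyn}}\label{sec:qn}

We write $\lambda$ for Lebesgue measure, $|J|$ for the length of an interval, and $\|f\|_J=\sup_{x\in J}\|f(x)\|$. A function $f$ is {\sl $(C,\alpha)$-good\/} on an interval if
$\lambda\{x\in J:\|f(x)\|<\vre\|f\|_J\}\le C\vre^\alpha|J|$
for all subintervals $J$ and all $\vre>0$. Our upper bounds are trivial when $\cM$ is a point. Otherwise they reduce to curves.

\begin{lem}\label{lem:curves}
Let $\mathcal H$ be a finite-dimensional space of analytic functions on a connected analytic manifold $\cM$ of positive dimension, and let $Z\subset\cM$ be a Borel set. Suppose that $F^{-1}(Z)$ is null for every analytic $F:\R\to\cM$ such that $f\mapsto f\circ F$ is injective on $\mathcal H$. Then $Z$ is null.
\end{lem}

\begin{proof}
Work in a chart identified with $\R^d$, and let $f_1,\dots,f_D$ be a basis of $\mathcal H$. By analyticity there are $y_1,\dots,y_D\in\R^d$ with $\det(f_i(y_j))\ne0$. Let $\gamma$ be a polynomial curve through these points. For almost every $y$ we have $\det(f_i(y+y_j))\neq0$, so the hypothesis applies to $y+\gamma$. Hence $\iint 1_Z(y+\gamma(x))\,dx\,dy=0$, and $Z$ is null in the chart.
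\end{proof}

For such a curve, any $Y_0\in\cM$ and any bounded open interval $I$, equivalence of norms gives
\begin{equation}\label{eq:eval}
|f(Y_0)|\ll\|f\circ F\|_I\qquad(f\in\mathcal H).
\end{equation}
We use the following case of \cite[Proposition 3.4]{KM}.
\begin{itemize}
\item[(G)] Consider a space of analytic functions on $\R$ which contains the constants and has dimension at most $d+1$, where $d\ge1$. Near any point where its Wronskian is nonzero, hence near any point outside a discrete set, all its elements are $(C,1/d)$-good with a common $C$.
\end{itemize}
A vector function with good coordinates is good with the same exponent.

The next proposition is a standard relative form of quantitative nondivergence; compare \cite{K2,Sa}. Rational subspaces include $0$, whose covolume is $1$, and $\R^k$.

\begin{prop}\label{prop:qn}
Let $I$ be a bounded open interval, and let $\Phi(x):\R^k\to\R^{k'}$ be injective linear maps depending continuously on $x\in3^kI$. For a rational subspace $V\subset\R^k$ let $\ell_V(x)$ be the covolume of $\Phi(x)(V\cap\Z^k)$. Suppose all $\ell_V$ are $(C,\alpha)$-good on $3^kI$. Then for every $\rho>0$ there is a rational subspace $V_*$ with $\|\ell_{V_*}\|_I\le\rho^{\dim V_*}$ such that for all $\vre>0$
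$$\lambda\{x\in I:\|\Phi(x)\va\|<\vre\rho\text{ for some }\va\in\Z^k\smallsetminus V_*\}\ll_{k,C}\vre^\alpha|I|.$$
\end{prop}

\begin{proof}
We may assume $\vre\le1$. Theorem 4.1 of \cite{KM} says the following. Let $\{\theta_s\}$ be continuous $(C,\alpha)$-good functions on $3^kI$, indexed by a poset of length at most $k$. Suppose that $\|\theta_s\|_I\ge1$, and that at each point only finitely many $|\theta_s|$ are less than $1$. Then for all $x\in I$ outside a set of measure $\ll\vre^\alpha|I|$ there is a chain $\Sigma$ with $\vre\le|\theta_s(x)|\le1$ for $s\in\Sigma$, and with $|\theta_s(x)|\ge1$ for every $s\notin\Sigma$ comparable with all elements of $\Sigma$.

Let $V_*$ minimize $\rho^{-\dim V}\|\ell_V\|_I$, and let $\mu\le1$ be the minimum. Apply the theorem to the poset of rational $V\supsetneq V_*$, with $\theta_V=\mu^{-1}\rho^{-\dim V}\ell_V$. Take $x$ and $\Sigma$ as above and $\va\in\Z^k\smallsetminus V_*$. Let $W$ be the largest element of $\Sigma\cup\{V_*\}$ not containing $\va$. Then $W+\R\va$ is comparable with all of $\Sigma$, so
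$$\vre\le\theta_{W+\R\va}(x)\le\theta_W(x)\|\Phi(x)\va\|/\rho\le\|\Phi(x)\va\|/\rho.\qedhere$$
\end{proof}

Put $b_t=e^{\beta t}g_t$. The next lemma says that, without resonance, a trajectory which never crosses the line of slope $-\beta$ is rarely close to it. The proof iterates a gap principle of the kind used in the quantitative Subspace Theorem \cite{Sc}.

\begin{lem}\label{lem:gap}
Let $\beta$ be nonresonant, $\alpha>0$ and $T\ge2$. Let $\Delta\subset\R^k$ be a discrete subgroup of rank $j\ge1$, and let $J$ be a closed interval of length at most $T$ on which $\delta(b_t\Delta)\ge1$. Then, uniformly in $\Delta$ and $J$,
$$\int_J\delta(b_t\Delta)^{-\alpha}\,dt\ll(\log T)^{j-1}.$$
\end{lem}

\begin{proof}
Let $\vw$ be the wedge product of a basis of $\Delta$. The logarithm of the largest modulus of a coordinate of $b_t\vw$ is a convex piecewise linear function of $t$. Its slopes are sums of $j$ of the numbers $\beta+\tau_i$, so their moduli are at least some $\gamma>0$. By Minkowski's theorem it is at least $-O(1)$ on $J$. If $t_*$ is its minimum point on $J$, then
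$$\|b_t\vw\|\gg e^{\gamma|t-t_*|}\qquad(t\in J).$$
This settles the case $j=1$.

Let $j>1$, and take $c$ small and $s_0$ large. The range $|t-t_*|\le s_0$ contributes $O(1)$. Cover the rest of $J$ by $O(\log T)$ subintervals $J'$ with $|J'|\le cs$, where $s=\dist(J',t_*)\ge s_0$. A vector $u\in\Delta$ with $\|b_tu\|\le e^{cs}$ for one $t\in J'$ has $\|b_tu\|\le e^{O(cs)}$ on all of $J'$. By the last display, such vectors generate a subgroup $\Delta'$ of rank less than $j$. On $J'$ we have
$$\delta(b_t\Delta)^{-\alpha}\le\delta(b_t\Delta')^{-\alpha}+e^{-\alpha cs},$$
the first term being absent if $\Delta'=0$. By induction each $J'$ contributes $O((\log T)^{j-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Let $\mathcal H$ be spanned by $1$ and the minors of $h\in\cM$. By Lemma \ref{lem:curves} and (G), it suffices to treat a curve $F$ satisfying \eqref{eq:eval}, on an interval $I$ such that all $f\circ F$, $f\in\mathcal H$, are uniformly good on $3^kI$ with exponent $\alpha=\binom{2k}{k}^{-1}$.

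Put $\Phi(x)=b_tF(x)$ and $\delta_0(t)=\delta(b_th_0\Z^k)\gg1$. By \eqref{eq:eval} and Minkowski's theorem, $\|\ell_V\|_I\gg\delta_0(t)^{\dim V}$. So if $\rho$ is a small constant multiple of $\delta_0(t)$, then $V_*=0$ in Proposition \ref{prop:qn}. Therefore
$$\lambda\{x\in I:\delta(b_tF(x)\Z^k)<\vre\}\ll\vre^\alpha\delta_0(t)^{-\alpha}.$$
For $\vre=t^{-2/\alpha}$ this is summable over integers $t$. If $\beta$ is nonresonant, take $\vre=(\log t)^{-(k+1)/\alpha}$. Apply Lemma \ref{lem:gap} to a dilate of $h_0\Z^k$: the sum over $2^i\le t<2^{i+1}$ is $O(i^{-2})$. Here and in passing to real $t$ we use that $\delta$ changes by a bounded factor in unit time. The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Diophantine applications}\label{sec:appl}

From now on $k=m+n$.

\subsection{Proof of Theorem \ref{thm:all}(a)}
Take
$$g_t=\diag(e^{t/m}I_m,e^{-t/n}I_n),\qquad \beta=\frac{mv-n}{mn(1+v)},\qquad u_Y=\begin{pmatrix}I_m&Y\\0&I_n\end{pmatrix}.$$
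Then $b_t=\diag(X^vI_m,X^{-1}I_n)$ with $\log X=kt/(mn(1+v))$. So $\beta$ is resonant exactly when $v$ is, and $\delta(b_tu_{Y_0}\Z^k)\gg1$ if $Y_0$ is of type $v$. If $\dz{Y\vq}\le\vre^{1+v}\|\vq\|^{-v}$, then $\delta(b_tu_Y\Z^k)\le2\vre$ for $X=\|\vq\|/\vre$. Theorem \ref{thm:dyn} thus gives the claim with the exponent $(1+v)(C(k)+1)$. This is bounded for $v\le n$. For $v>n\ge2$, Theorem \ref{thm:main}(a) gives the exponent $n$, and the case $v>n=1$ was noted in the introduction. \qed

\subsection{Setting for Theorem \ref{thm:main}(a)}\label{sec:set}
Apply Lemma \ref{lem:curves} to the affine functions on $\cM$. We are reduced to a nonconstant analytic curve $F:\R\to\mr$. For $\va=(\vp,\vq)\in\R^k$ put
$$f_\va(x)=F(x)\vq+\vp,\qquad\cF=\{f_\va:\va\in\R^k\},\qquad r=\dim\cF.$$
Since $\cF$ contains the constant vectors, $m+1\le r\le k$, and each of the $m$ coordinate projections of $\cF$ has dimension at most $r-m+1$. By \eqref{eq:eval}, on any bounded open interval $I$,
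\begin{equation}\label{eq:H}
\|f_\va\|_I\gg\varphi(\|\va\|)\qquad(\va\in\Z^k\smallsetminus\{0\}).
\end{equation}
This is the only way in which the point of type $\varphi$ is used.

We may assume that the first row $F_1$ of $F$ is nonconstant. It suffices to treat a short interval $I$ around each point outside a discrete set. So we may assume that $F_1'$ and the Wronskians of the coordinate projections of $\cF$ do not vanish on $\bar I$, and that (G) applies on $3^kI$ to the finitely many spaces for which we invoke it. After an affine change of variable, $I=(-\frac12,\frac12)$ and $F$ is holomorphic near the disc $|z|\le5$. Implied constants may depend on $F$ and $\varphi$.

For an integer $t\ge0$, a rational subspace $V$ and an interval $J\subset I$ put
\begin{gather*}
\varphi_t=\varphi(e^t),\qquad\psi_t=e^{-t}\varphi_t,\\
H_t(V)=e^{-t\dim V}\|\vw_V\|,\qquad\sigma(V,J)=\max_{\vb\in V,\ \|\vb\|\le1}\|f_\vb\|_J,
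\end{gather*}
where $\vw_V$ is the wedge product of a basis of $V\cap\Z^k$. The contraction of $\vw_V$ with a linear functional $\xi$ has norm $\|\vw_V\|\,\|\xi|_V\|$. Apply this to $\xi(\vb)=\ve\cdot f_\vb(x)$, where $\ve\in\R^m$ is a unit vector and $x\in J$. If integer vectors $\va_1,\dots,\va_j$ form a basis of $V$, the Leibniz rule gives
\begin{equation}\label{eq:wedge}
\|\vw_V\|\,\sigma(V,J)\le\sum_i\|f_{\va_i}\|_J\prod_{l\ne i}\|\va_l\|.
\end{equation}

The next lemma passes from vectors to subspaces. It is related to the redundancy of Kleinbock's higher order exponents, found by Simmons, Shah--Yang and Huang; see \cite{Hu,SY}.

\begin{lem}\label{lem:height}
Let $V$ be rational with $1\le\dim V\le n$, and put $H=H_t(V)$. Then
$$H\sigma(V,I)\gg\psi_t\min(H^{-1/n},H^{-w}).$$
In particular, if $H\sigma(V,I)\le R\psi_t$ with $R\ge1$, then $\sigma(V,I)\ll R^{n+1}\psi_t$.
\end{lem}

\begin{proof}
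Let $j=\dim V$ and $X=e^tH^{1/j}\ge1$. By Minkowski's theorem $V$ contains a nonzero integer vector of norm $O(X)$, so \eqref{eq:H} gives $\sigma(V,I)\gg\varphi(X)/X$. By regularity, $\varphi(X)/X$ is at least $\psi_tH^{-(n+1)/j}$ if $H\le1$, and at least $\psi_tH^{-(w+1)/j}$ if $H\ge1$. This proves the first claim. Under the hypothesis of the second it yields $H\gg R^{-n}$.
\end{proof}

\subsection{A tree of times}
Put $c_0=1+\frac1{2n}$, and group the integer times into blocks
$$\cT_N=\{t\in\Z:c_0^N\le t<c_0^{N+1}\}.$$
Throughout, $N$ is large. Let $N\le R\le e^{N^2}$, and for $t\in\cT_N$ put
$$S_t(R)=\{\va\in\Z^k\smallsetminus\{0\}:\|\va\|\le e^t,\ \|f_\va\|_I\le R\varphi_t\}.$$
Call $t$ {\sl $R$-active\/} if $S_t(R)\neq\varnothing$. For $\cT\subset\cT_N$ let $W(\cT)$ be the span of all $S_t(R)$ with $t\in\cT$.

\begin{lem}\label{lem:tree}
{\rm(i)} $\dim W(\cT_N)\le k-r$.

{\rm(ii)} Fix $B\ge4(n+1)$. Let $\cT\subset\cT_N$ be a nonempty set of $R$-active times and $j=\dim W(\cT)$. There are subspaces $\cG_1,\dots,\cG_j\subset\cF$ with $\dim\cG_\nu\le\nu$, and a partition of $\cT$ into $O(\log R)$ \emph{single times} and $O(N)$ \emph{children} $\cT'$, with the following property. To each child corresponds $\nu\ge1$ such that $\dim W(\cT')\le j-\nu$ and
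\begin{equation}\label{eq:approx}
\min_{g\in\cG_\nu}\|f_\vb-g\|_I\ll R^{-B}\psi_t\|\vb\|\qquad(t\in\cT',\ \vb\in W(\cT)).
\end{equation}
\end{lem}

\begin{proof}
(i) Put $T=c_0^N$. The kernel of $\va\mapsto f_\va$ has dimension $k-r\le n-1$. The vectors in question have norm at most $e^{c_0T}$ and lie within $O(Re^{-nT})$ of this kernel. The wedge product of $k-r+1$ of them is integral and has norm $\ll Re^{-nT+(n-1)c_0T}\le Re^{-T/2}$. So it is zero.

(ii) Fix a Euclidean structure on $\cF$. Let $\sigma_1\ge\dots\ge\sigma_j$ be the singular values of the map $W(\cT)\to\cF$, and put $\sigma_{j+1}=0$. Let $E_\nu\subset W(\cT)$ be spanned by the first $\nu$ singular directions, and let $\cG_\nu$ be its image. Declare $t$ single if $R^{-B}\le\sigma_i/\psi_t\le R^B$ for some $i$. There are $O(\log R)$ such times, because $\psi_{t+1}\le\psi_t/e$.

For active $t$, \eqref{eq:H} gives $\sigma_1\gg\psi_t$. So for each remaining $t\in\cT$ there is $\nu\ge1$ with $\sigma_\nu>R^B\psi_t$ and $\sigma_{\nu+1}<R^{-B}\psi_t$. The second inequality gives \eqref{eq:approx}. The number $s(t)=\log(\sigma_\nu/\psi_t)$ lies between $B\log R$ and $O(c_0^N)$. Put $c=1/(4n(n+1))$, and divide these times into $O(N)$ classes $\cT'$, on each of which $\nu$ is constant and $s\le s(t)\le(1+c)s$ for some $s\ge B\log R$.

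Within a class, $t$ and $\log\psi_t$ vary by at most $cs$. Let $W'=W(\cT')$ and $t\in\cT'$. Since $\dim W'\le n-1$, \eqref{eq:wedge} gives $H_t(W')\sigma(W',I)\ll Re^{ncs}\psi_t$. By Lemma \ref{lem:height},
$$\sigma(W',I)\ll(Re^{ncs})^{n+1}\psi_t\le e^{s/2}\psi_t\le e^{-s/2}\sigma_\nu.$$
As $s$ is large, $W'\cap E_\nu=0$. Hence $\dim W'\le j-\nu$.
\end{proof}

Start from the set of all $R$-active times in $\cT_N$, which we give depth $1$, and apply (ii) repeatedly to the nonempty children. This produces a tree of depth at most $k-r\le n-1$, with $O(N^{L-1})$ nodes of depth $L$. Each active time is a single time of exactly one node. In particular,
\begin{equation}\label{eq:count}
\#\{t\in\cT_N:t\text{ is $R$-active}\}\ll N^{n-2}\log R.
\end{equation}

\subsection{Localizing the solutions}
Call $\va=(\vp,\vq)\in\Z^k$ a {\sl solution for $x$ at time $t$\/} if $\vq\ne0$, $e^{t-1}<\|\va\|\le e^t$ and $\|f_\va(x)\|\le\varphi(\|\vq\|)$. Then $\|\vq\|\asymp e^t$ and $\|f_\va(x)\|\ll\varphi_t$. We show that almost surely such a function $f_\va$ is nearly as small on the whole interval.

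\begin{prop}\label{prop:local}
There is an integer $A\ge1$ such that for almost every $x\in I$ and all large $N$, every solution for $x$ at a time $t\in\cT_N$ lies in $S_t(N^A)$.
\end{prop}

\begin{proof}
As in \cite{BKM}, we separate large and small derivatives. Lemma 2.2 of that paper says that if $|g''|\le M$ on $2I$ with $M\ge1$, then the set of $x\in I$ with $\dz{g(x)}<\vre$ and $|g'(x)|\ge\sqrt M$ has measure $O(\vre)$. Apply it to $g=F_1\vq$ with $M\asymp\|\vq\|$. Since $\sum_\vq\varphi(\|\vq\|)<\infty$, we need only consider solutions with $|F_1'(x)\vq|\ll e^{t/2}$. These satisfy $\|\Phi_t(x)\va\|\ll1$, where
$$\Phi_t(x)\va=\big(e^{-t}\va,\ e^{-t/2}F_1'(x)\vq,\ \varphi_t^{-1}f_\va(x)\big).$$
The minors of $\Phi_t$ lie in a finite-dimensional space of analytic functions independent of $t$. By (G), Proposition \ref{prop:qn} applies with uniform $C$ and $\alpha$. Let $\rho\le t^{2/\alpha}$ be large. Outside a set of measure $O(\rho^{-\alpha})$, the solutions under consideration lie in a subspace $V_*$ with $\|\ell_{V_*}\|_I\le\rho^k$. We may assume $V_*\neq0$.

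The map $\va\mapsto(F_1'(0)\vq,f_\va(0))$ is onto $\R^{m+1}$. So, up to constants, the singular values of $\Phi_t(0)$ are $e^{-t}$ with multiplicity $n-1$, then $e^{-t/2}$, and then $\varphi_t^{-1}\gg e^{nt}$ with multiplicity $m$. Thus $\ell_V(0)\gg e^{t/2}$ whenever $\dim V>n$, which forces $\dim V_*\le n$.

All singular values of $\Phi_t(x)|_{V_*}$ are at least $e^{-t}$, and the supremum over $x\in I$ of the largest one is at least $\sigma(V_*,I)/\varphi_t$. Hence $H_t(V_*)\sigma(V_*,I)\le\rho^k\psi_t$. By Lemma \ref{lem:height}, outside a set of measure $O(\rho^{-\alpha})$ our solutions lie in $S_t(\rho^{A_0})$, where $A_0=k(n+1)+1$.

We use this twice. With $\rho=t^{2/\alpha}$, it shows that for almost every $x$ all large times with a solution are $e^{N^2}$-active. By \eqref{eq:count} there are $O(N^n)$ such times in $\cT_N$. At these times take $\rho=N^{(n+2)/\alpha}$. The exceptional sets for $\cT_N$ have total measure $O(N^{-2})$, and the Borel--Cantelli lemma finishes the proof.
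\end{proof}

\subsection{Zeros and rates of decay}
Fix a finite-dimensional space of functions holomorphic near $|z|\le5$. For a nonzero element $g$, let $Z(g)$ be the set of its zeros in $|z|\le3$. Counting with multiplicity, there are $O(1)$ of them, and
\begin{equation}\label{eq:factor}
g(z)=c_g\,u(z)\prod_{\zeta\in Z(g)}(z-\zeta),\qquad|u(z)|\asymp1\ \text{ for }|z|\le2,
\end{equation}
uniformly in $g$. Indeed, normalize so that $\max_{|z|\le5}|g|=1$. Then $\max_{|z|\le1}|g|\gg1$, and Jensen's inequality bounds the number of zeros. The quotient $u$ is bounded by the maximum principle, and Harnack's inequality applies to $\log|u|$ on $|z|<3$.

Consequently, if $J\subset I$ and $\dist(J,Z(g))\ge|J|$, then on $J$
\begin{equation}\label{eq:flat}
|g|\asymp\|g\|_J\qquad\text{and}\qquad|(g'/g)^{(l)}|\ll_l|J|^{-l-1}.
\end{equation}

\begin{lem}\label{lem:rate}
For all intervals $J'\subset J\subset I$ and all $f\in\cF$,
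\begin{equation}\label{eq:rate}
\|f\|_{J'}\gg(|J'|/|J|)^d\,\|f\|_J
\end{equation}
with $d=r-m$. If $\cG\subset\cF$ has dimension at most $\nu$, there is a set $Z(\cG)\subset\mathbb C$ of $O(1)$ points such that \eqref{eq:rate} holds with $d=\nu-1$ whenever $f\in\cG$ and $\dist(J,Z(\cG))\ge|J|$. The constants do not depend on $\cG$.
\end{lem}

\begin{proof}
We treat each coordinate separately. Let $g_1,\dots,g_j$, $j\le\nu$, be a basis of a coordinate projection of $\cG$. Let $W_i$ be the Wronskian of $g_1,\dots,g_i$, with $W_0=1$. These are nonzero elements of a finite-dimensional space independent of $\cG$. Put all the sets $Z(W_i)$ into $Z(\cG)$.

By the Frobenius factorization, every $g$ in the projection satisfies
$$(\partial-y_j)\cdots(\partial-y_1)g=0,\qquad y_i=W_i'/W_i-W_{i-1}'/W_{i-1}.$$
Expanding and using \eqref{eq:flat}, we obtain
\begin{equation}\label{eq:ode}
g^{(j)}=\sum_{i<j}c_ig^{(i)},\qquad|c_i|\ll|J|^{i-j}\ \text{ on }J.
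\end{equation}
Rescale $J$ to unit length. By Gronwall's inequality, $\max_{i<j}|g^{(i)}|$ is comparable on all of $J$ to its supremum $\mu$. We have $\|g^{(j)}\|_J\ll\mu$, so the interpolation inequality $\mu\le\vre\|g^{(j)}\|_J+C_\vre\|g\|_J$ gives $\mu\asymp\|g\|_J$. Undoing the rescaling,
$$\|g\|_J\asymp\max_{i<j}|J|^i|g^{(i)}(x)|\qquad(x\in J).$$
The same holds for $J'$. Comparing the two at a point of $J'$ gives \eqref{eq:rate}.

For $\cF$ itself we have $j\le r-m+1$, and the full Wronskians do not vanish on $\bar I$. So \eqref{eq:ode} holds with bounded coefficients, and the argument applies to every $J$.
\end{proof}

\subsection{The main estimate}
A union bound over all active times would now give some power of $N$, but not the right one. The tree supplies the missing gain. If a child is attached to a large space $\cG_\nu$, its dimension drops by a large amount, which limits further branching. If it is attached to a small space, its functions decay slowly at small scales.

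\begin{prop}\label{prop:core}
Suppose $r\le k-2$. There is $c>0$ such that the set of $x\in I$ for which
\begin{equation}\label{eq:bad}
\|f_\va(x)\|\le N^{-(n-1)}\varphi_t\quad\text{for some }t\in\cT_N\text{ and }\va\in S_t(N^A)
\end{equation}
has measure $O(N^{-1-c})$.
\end{prop}

\begin{proof}
Put
$$E=n^3(w+1),\quad P=2(E+2n),\quad S=(A+n)P,\quad K=\lceil N^{1/P}\rceil,\quad\Theta=K^n.$$
Subdivide $I$ repeatedly into $K$ equal parts. For $0\le s\le S$ let $J_s=J_s(x)$ be the part of length $K^{-s}$ containing $x$. Build the tree with $R=N^A$ and $B=nS+E+n+1$.

\smallskip
{\sl Step 1: rates.} For each node of depth $i$ and each of its spaces $\cG_\nu$, discard the points within $2K^{-iP-2}$ of $Z(\cG_\nu)$. The discarded set has measure $O(N^{-1}K^{-2})$. For the other $x$, Lemma \ref{lem:rate} applies to these spaces on $J_s(x)$ as soon as $s\ge iP+2$.

Fix an active time $t$, and let $L$ be the depth of the node in which it is single. The path from the root to this node determines numbers $\nu_1,\dots,\nu_{L-1}$ and spaces $\cG^{(1)},\dots,\cG^{(L-1)}$ satisfying \eqref{eq:approx}, with $\dim\cG^{(i)}\le\nu_i$. Since $t$ is active, Lemma \ref{lem:tree} gives $\sum\nu_i\le k-r-1$. Put $d_0=r-m$ and $d_i=\min(d_{i-1},\nu_i-1)$. Then
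\begin{equation}\label{eq:budget}
d_0+\dots+d_{L-1}\le n-2.
\end{equation}
For $L=1$ this is the hypothesis on $r$. For $L\ge2$ the sum is at most $(r-m)+(k-r-1)-(L-1)=n-L$.

For $s\ge0$ put $e_s=d_i$, where $i$ is the largest index in $\{1,\dots,L-1\}$ with $iP+2\le s$, and $i=0$ if there is none. The sequence $e_s$ is non-increasing.

\smallskip
{\sl Step 2: a potential.} We use concave weights in the manner of Eskin, Margulis and Mozes \cite{EMM}. For a rational subspace $V\subset W(\{t\})$ of dimension $j$ put
$$\tilde H(V)=\Theta^{-j(j-1)}H_t(V),\qquad\Psi(V,J)=\tilde H(V)\sigma(V,J).$$
Call $V$ {\sl admissible\/} if $V\neq0$ and $\tilde H(V)\le1$. There are finitely many admissible subspaces, among them the lines through elements of $S_t(R)$. Let $\Psi(J)$ be the minimum of $\Psi(V,J)$ over admissible $V$. An admissible $V$ has $H_t(V)\le\Theta^{n^2}$, so Lemma \ref{lem:height} gives
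\begin{equation}\label{eq:start}
\Psi(I)\gg K^{-E}\psi_t.
\end{equation}

Call an admissible $V$ {\sl critical\/} for $J$ if $\Psi(V,J)\le\mu$, where $\mu=\Theta\Psi(J)/3$. We claim that there is at most one critical subspace of each dimension.

Suppose $V\ne V'$ are two of the same dimension, and put $X=V+V'$ and $U=V\cap V'$. Write $\vw_{V'}=\vw_U\wedge\vw'$, with $\vw'$ a wedge product of vectors in $V'\cap U^\perp$. Then $\|\vw'\|=\|\vw_{V'}\|/\|\vw_U\|$, and $\vw_V\wedge\vw'$ is a nonzero integer multiple of $\vw_X$. Estimate its norm, and the norms of its contractions as in \eqref{eq:wedge}. Since $j(j-1)$ has second difference $2$, we get
\begin{align*}
\tilde H(X)\tilde H(U)&\le\Theta^{-2}\tilde H(V)\tilde H(V'),\\
\Psi(X,J)\tilde H(U)&\le\Theta^{-2}\tilde H(V)\tilde H(V')\big(\sigma(V,J)+\sigma(V',J)\big).
\end{align*}
Also $\sigma(U,J)\le\min(\sigma(V,J),\sigma(V',J))$. There are three cases.
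\begin{itemize}
\item If $\tilde H(U)\ge1$, which includes $U=0$, then $X$ is admissible and $\Psi(X,J)\le2\Theta^{-2}\mu$.
\item If $\tilde H(X)\ge1$, then $U$ is admissible and $\Psi(U,J)\le\Theta^{-2}\mu$.
\item Otherwise both are admissible and $\Psi(X,J)\Psi(U,J)\le2\Theta^{-2}\mu^2$.
\end{itemize}
Each case contradicts the definition of $\Psi(J)$, and the claim follows.

\smallskip
{\sl Step 3: one subdivision.} For each $V$ critical for $J$, choose a unit vector $\vb\in V$ with $\|f_\vb\|_J=\sigma(V,J)$. Let $Z_J$ be the union of the sets $Z(g)$ over the nonzero coordinates $g$ of these $f_\vb$. By Step 2 it has $O(1)$ points. For each of the $K$ parts $J'$ of $J$ put
$$u(J')=\min\Big(1,\ \frac{\max(|J'|,\dist(J',Z_J))}{|J|}\Big)\in[K^{-1},1].$$
The average of $1/u(J')$ over these parts is $O(\log K)$. We claim that if $x$ was not discarded, then
\begin{equation}\label{eq:step}
\Psi(J_{s+1})\gg u(J_{s+1})^{e_s}\,\Psi(J_s)\qquad(0\le s<S).
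\end{equation}

Write $J=J_s$, $J'=J_{s+1}$ and $u=u(J')$, and let $V$ attain $\Psi(J')$. By Lemma \ref{lem:rate}, $\Psi(V,J)\ll K^{d_0}\Psi(J')\le K^{n-2}\Psi(J)$. So $V$ is critical for $J$; let $f=f_\vb$ be the function chosen for it. There is an interval $J''$ with
$$J'\subset J''\subset J,\qquad|J''|\asymp u|J|,\qquad\|f\|_{J''}\ll\|f\|_{J'}.$$
Indeed, take $J''=J'$ if $\dist(J',Z_J)\le2|J'|$. Otherwise take $|J''|=u|J|/2$ and use \eqref{eq:flat}.

We now check that $\|f\|_{J''}\gg u^{e_s}\|f\|_J$. If $e_s=d_0$, this is Lemma \ref{lem:rate}. Otherwise $e_s=\nu_i-1$ for some $i$ with $iP+2\le s$, and the inequality holds for all elements of $\cG^{(i)}$ by Step 1. By \eqref{eq:approx}, $f$ is within $O(R^{-B}\psi_t)$ of such an element. This error is negligible, because $K\le R$ and
$$\|f\|_{J''}\gg K^{-n}\sigma(V,J)\gg K^{-n-nS}\sigma(V,I)\ge K^{-n-nS}\Psi(I)\gg K^{1-B}\psi_t.$$
Thus $\Psi(J')\ge\tilde H(V)\|f\|_{J'}\gg u^{e_s}\Psi(V,J)$, which proves \eqref{eq:step}.

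\smallskip
{\sl Step 4: all scales.} Averaging over one scale at a time gives
$$\int_I\prod_{s=1}^Su(J_s(x))^{-1}\,dx\ll(\log N)^S.$$
Discard the points where the integrand exceeds $K^{LP+2}$. Do this for every active $t$. There are $O(N^{L-1}\log N)$ single times at depth $L$, so the total measure discarded is $O(N^{-1-2/P}(\log N)^{S+1})$.

For a remaining $x$, the numbers $y_s=-\log_Ku(J_{s+1})$ lie in $[0,1]$ and have sum at most $LP+2$. Since $e_s$ is non-increasing, \eqref{eq:budget} gives
$$\sum_{s<S}e_sy_s\le\sum_{s<LP+2}e_s=2d_0+P\sum_{i<L}d_i\le2n+P(n-2).$$
By \eqref{eq:start} and \eqref{eq:step},
$$\Psi(J_S)\gg K^{-E-2n-P(n-2)}\psi_t\asymp N^{-(n-3/2)}\psi_t.$$
Suppose that \eqref{eq:bad} holds for $x$ and $t$. Since $\|f_\va'\|_I\ll\|f_\va\|_I\le N^A\varphi_t$ and $|J_S|\le N^{-A-n}$, we get
$$\Psi(J_S)\le\Psi(\R\va,J_S)\le e^{-t}\|f_\va\|_{J_S}\ll N^{-(n-1)}\psi_t.$$
For large $N$ the last two displays are incompatible.
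\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Suppose $F(x)$ is $\tilde\varphi$-approximable and $x$ is outside the null set of Proposition \ref{prop:local}. A solution at a time $t\in\cT_N$ has $\log\log\|\vq\|\ge c_1N$ for a constant $c_1>0$. So for infinitely many $N$ there are $t\in\cT_N$ and $\va\in S_t(N^A)$ with
\begin{equation}\label{eq:final}
\|f_\va(x)\|\ll\eta(c_1N)^{n-1}\varphi_t.
\end{equation}

If $r=k$, this is impossible by Lemma \ref{lem:tree}(i).

If $r=k-1$, the same lemma shows that for given $N$ all these $\va$ are multiples of a single vector $\va_N$. By \eqref{eq:H} and \eqref{eq:final}, $\|f_{\va_N}(x)\|\ll\eta(c_1N)^{n-1}\|f_{\va_N}\|_I$. The coordinate projections of $\cF$ have dimension at most $n$. By (G), the set of such $x$ has measure $O(\eta(c_1N))$, which is summable.

If $r\le k-2$, note that $\eta(c_1N)=o(1/N)$, as $\eta$ is monotone and summable. So \eqref{eq:final} implies \eqref{eq:bad}, and Proposition \ref{prop:core} again gives a summable bound. The Borel--Cantelli lemma finishes the proof.
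\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Proof of Theorem \ref{thm:main}(b)}
Put $D=w+3$. We define $\theta\in(0,1)$ by its continued fraction, together with a subsequence $p_i/q_i$ of its convergents. Begin with partial quotients equal to $1$ until the denominator is a large number $q_1$. After $q_i$, take the partial quotient $\lfloor1/(8q_i\varphi(q_i))\rfloor$. Then take $1$'s until the denominator is first at least $q_i^D$, and call it $q_{i+1}$. With $\delta_i=q_i\theta-p_i$ we have
$$q_i^D\le q_{i+1}\le2q_i^D,\qquad4\varphi(q_i)\le|\delta_i|\le16\varphi(q_i).$$
By Legendre's theorem, for every integer $q\ne0$,
\begin{equation}\label{eq:leg}
\text{either }\dz{q\theta}\ge\frac1{3|q|},\quad\text{or }q=lq_i\text{ and }\dz{q\theta}=|l\delta_i|\text{ for some }l,i.
\end{equation}

Fix $C_1$ with $\log\log(q_i^2)\le C_1i$, and put $\eta_i=\eta(C_1i)$. The sum of $\eta_i$ over those $i$ with $\eta_i\ge i^{-2}$ diverges. So we can choose $\vre_i\to0$ and $x_i\in[0,1]$ such that each $x\in[0,1]$ satisfies
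\begin{equation}\label{eq:cover}
|x-x_i|\le\vre_i\eta_i\ \text{ and }\ \eta_i\ge i^{-2}\qquad\text{for infinitely many }i.
\end{equation}

There are a real polynomial $\pi(x)=\theta x^{n-1}+\cdots$ and integer polynomials $P_i$ of degree at most $n-1$ such that, coefficientwise,
\begin{equation}\label{eq:poly}
q_i\pi(x)-P_i(x)=\delta_i(x-x_i)^{n-1}+O(q_i^{-2}\varphi(q_i)).
\end{equation}
Indeed, at stage $i$ confine each lower coefficient of $\pi$ to the closed $q_{i+1}^{-1}$-neighborhood of the appropriate translate of $q_i^{-1}\Z$. Each interval of one stage contains an interval of the next, and $q_i/q_{i+1}\ll q_i^{-2}\varphi(q_i)$.

Let $F(x)$ have first row $(x,x^2,\dots,x^{n-1},\pi(x))$ and all other rows zero. Let $\va_i=(\vp_i,\vq_i)\in\Z^k$ be the vector with $f_{\va_i}=(q_i\pi-P_i,0,\dots,0)$. Then $q_i\le\|\vq_i\|\ll q_i$. For $x\in[0,1]$ and $i$ as in \eqref{eq:cover}, \eqref{eq:poly} gives
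$$\|f_{\va_i}(x)\|=o\big(\varphi(q_i)\eta_i^{n-1}\big)=o\big(\tilde\varphi(\|\vq_i\|)\big).$$
So $F(x)$ is $\tilde\varphi$-approximable.

Now let $I\subset[2,3]$ be an open interval, and let $q$ be the last coordinate of a nonzero $\va\in\Z^k$. If $q=0$ then $\|f_\va\|_I\gg1$, and otherwise $\|f_\va\|_I\gg\dz{q\theta}$. By \eqref{eq:leg}, condition \eqref{eq:H} holds, so Proposition \ref{prop:local} is available.

Let $\va\in S_t(N^A)$ with $t\in\cT_N$ large. Then $\|f_\va\|_I\ll N^Ae^{-2t}$, so $q\ne0$ and the second alternative in \eqref{eq:leg} holds, with $i$ large. The vector $\va-l\va_i$ has last coordinate zero, and $\|f_{\va-l\va_i}\|_I=o(1)$. Hence $\va=l\va_i$. For $x\in[2,3]$, \eqref{eq:poly} gives $\|f_\va(x)\|\ge|\delta_i|/2>\varphi(\|\vq\|)$, so $\va$ is not a solution. By Proposition \ref{prop:local}, $F(x)$ is not $\varphi$-approximable for almost every $x\in[2,3]$. \qed

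\subsection{Proof of Theorem \ref{thm:all}(b): resonant exponents}\label{sec:res}
Let $v=b/a$, taking $(a,b)=(m,n)$ if $v=n/m$. Let $\cM$ consist of all matrices $\left(\begin{smallmatrix}X&*\\0&*\end{smallmatrix}\right)$ with $X\in M_{a,b}$. By the Khintchine--Groshev theorem for $X$, almost every point of $\cM$ is $Q^{-v}(\log Q)^{-1/a}$-approximable.

To find a point of type $v$, take $X$ badly approximable. This handles $\vq\in\Z^b\times\{0\}$. If $b<n$, then $mv>n$, and we choose the last $n-b$ columns uniformly at random modulo $1$. For every other $\vq$, the vector $Y\vq$ is then uniformly distributed modulo $1$. Since $\sum\|\vq\|^{-mv}<\infty$, almost surely $Y$ is of type $v$. \qed

\subsection{Proof of Theorem \ref{thm:all}(b): nonresonant exponents}
Here $v>n/m$. We construct a line $\{Y_0+x\Xi\}$ with $Y_0$ of type $v$. Let $Q_i=2^{D^i}$ for $i\ge0$, where $D$ is a large integer. Constants in the construction depend only on $m,n,v$, and not on $D$. At stage $i$ we write $X\preceq X'$ for $X\le Q_{i-1}^{O(1)}X'$. Fix $x_i\in[1,2]$ such that each $x\in[1,2]$ has $|x-x_i|\le1/i$ infinitely often.

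\begin{lem}\label{lem:random}
Let $c,\kappa>0$. For $i\ge1$ let $\mu_i$ be a probability measure on the torus $\mr/\mr(\Z)$ such that
\begin{itemize}
\item[(1)] $\mu_i$ has a density $\chi_i\le Q_i^{O(1)}$;
\item[(2)] the torus has a partition into cubes of diameter at most $Q_i^{-\kappa}$, each with $\mu_i$-measure equal to its volume;
\item[(3)] $\mu_i\{Y:\dz{Y\vq}<c\|\vq\|^{-v}\}\preceq\|\vq\|^{-mv}$ for all nonzero $\vq\in\Z^n$.
\end{itemize}
If $D$ is large, there is $Y_0$ of type $v$ within $2Q_{i+1}^{-\kappa}$ of the support of $\mu_i$ for every $i$.
\end{lem}

\begin{proof}
Choose $Y_1$ with law $\mu_1$. Choose $Y_i$ with law $\mu_i$ conditioned on the cube of the $i$th partition containing $Y_{i-1}$. By (2) and (1), the density of $Y_i$ is at most $\chi_i\prod_{l<i}\sup\chi_l\preceq\chi_i$. The limit $Y_0$ is within $2Q_{i+1}^{-\kappa}$ of $Y_i$.

For large $\vq$ choose $i$ with $Q_i^\kappa<\|\vq\|^{v+2}\le Q_{i+1}^\kappa$. If $\dz{Y_0\vq}<\frac c2\|\vq\|^{-v}$, then $\dz{Y_i\vq}<c\|\vq\|^{-v}$. By (3) this has probability at most $\|\vq\|^{-mv+O(1/D)}$, which is summable for large $D$.
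\end{proof}

{\sl The case $n\ge2$.} By nested intervals, choose $\theta\in(0,1)$ and odd integers $P_i$ with
$$\zeta_i=Q_i\theta+P_i\in[Q_i^{-v},2Q_i^{-v}].$$
The vector $\vq_i=(Q_i,P_i,0,\dots,0)$ is primitive. Let $\Xi$ have first row $(\theta,1,0,\dots,0)$ and other rows zero, so that $\Xi\vq_i=\zeta_i\ve_1$. Let $B_i\subset\R^m$ be the ball of radius $\zeta_i/(2i)$ around $-x_i\zeta_i\ve_1$. Let $\mu_i$ be Haar measure conditioned on $Y\vq_i\in B_i+\Z^m$.

Condition (1) is clear. Condition (2) holds for cubes of side $1/Q_i$, by integrating over the first column, so we can take $\kappa=1/2$. We check (3) with $c=1/2$. If $\vq\notin\Z\vq_i$, then $Y\vq$ and $Y\vq_i$ are independent for Haar measure, so $Y\vq$ is uniform for $\mu_i$. If $\vq=l\vq_i$ and $|l|\zeta_i\le1/5$, then $\dz{Y\vq}\ge\zeta_i/2\ge\|\vq\|^{-v}/2$. For larger $|l|$, the density of $Y\vq$ modulo $1$ is $O(i^m)\preceq1$.

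Let $Y_0$ be given by the lemma. If $|x-x_i|\le1/i$, then
$$\dz{(Y_0+x\Xi)\vq_i}\ll\zeta_i/i\ll\|\vq_i\|^{-v}/i.$$
Since $i\asymp_D\log\log\|\vq_i\|$, the matrix $Y_0+x\Xi$ is $Q^{-v}(\log\log Q)^{-C}$-approximable for all $x\in[1,2]$ and all $C<1$.

\smallskip
{\sl The case $n=1$.} Now $1/m<v<1$. Put $h_i=Q_{i-1}^3$. By nested intervals, choose $\theta$ and odd $P_i\in(0,h_i)$ with
$$\zeta_i=\theta-P_i/h_i\in[Q_i^{-1-v},2Q_i^{-1-v}].$$
Put $\Xi=\ve_1+\theta\ve_2$ and $\vd_i=h_i\ve_1+P_i\ve_2$, so that $\Xi=\vd_i/h_i+\zeta_i\ve_2$. Choose $\gamma\in\SL_m(\Z)$ with $\gamma\vd_i=\ve_1$ and $\|\gamma\|\ll h_i$. Choose a power of two $H\asymp Q_i^{1-v}/h_i$. For a small constant $c'$, the set
$$\Sigma=\{s\in\R/\Z:h_i\dz{qs}\ge c'q^{-v}\text{ whenever }H\mid q,\ 0<q\le Q_i\}$$
has measure at least $1/2$, by a union bound. Let $\mu_i$ be the law of
$$Y=s\vd_i+\gamma^{-1}(0,z/H)+\xi.$$
Here $s,z,\xi$ are independent and uniformly distributed: $s$ on $\Sigma$, $z$ on the elements of $(\Z/H\Z)^{m-1}$ with odd first coordinate, and $\xi$ on the ball of radius $\zeta_i/(4i)$ around $-x_i\zeta_i\ve_2$. Condition (1) is clear. Condition (2) holds with $\kappa=(1-v)/2$, because $\mu_i$ is invariant under $\frac2H\Z^m$.

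To check (3), let $q\ge1$ and $H'=H/\gcd(H,q)$. The event in (3) implies that
$$\gamma(qY)=(qs,qz/H)+q\gamma\xi$$
is within $O(h_iq^{-v})$ of $\Z^m$. Given $z$ and $\xi$, the condition on the first coordinate has probability $\preceq q^{-v}$, since $qs$ has density at most $2$. The point $qz/H$ is uniform on at least half of the grid $(\frac1{H'}\Z/\Z)^{m-1}$, and it is nonzero if $H'>1$. The vector $q\gamma\xi$ has norm $O(h_iq\zeta_i)$, and its last $m-1$ coordinates have joint density $\preceq(q\zeta_i)^{-(m-1)}$. Let $c''$ be a small constant.

If $h_iq^{-v}\ge c''/H'$, counting grid points shows that the condition on the last $m-1$ coordinates has probability $\preceq q^{-v(m-1)}$. If $h_iq\zeta_i\ge c''/H'$, the same bound holds, because those coordinates then have density $\preceq1$ modulo $1$. In both cases (3) follows.

In the remaining case the event forces $H'=1$. Then $qY\equiv s'\vd_i+q\xi$ with $|s'|=\dz{qs}$. Applying $\gamma$, we see that the only integer point which can be within $cq^{-v}$ of this vector is $0$. The angle between the lines $\R\xi$ and $\R\vd_i$ is bounded below, so
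$$\|s'\vd_i+q\xi\|\gg\max(h_i\dz{qs},\,q\zeta_i)\gg q^{-v}.$$
The last step uses $s\in\Sigma$ when $q\le Q_i$, and $q\zeta_i\ge q^{-v}$ when $q>Q_i$. For small $c$ the event is therefore empty, and (3) is proved.

Let $Y_0$ be given by the lemma, and let $|x-x_i|\le1/i$. Then $Y=Y_0+x\Xi$ is within $O(\zeta_i/i)$ of $\R\vd_i+\frac1H\Z^m$. Put $X=Q_i\sqrt i$. By Dirichlet's theorem there is a positive multiple $q\le X$ of $H$ with
$$\dz{qY}\ll h_iH/X+X\zeta_i/i\ll X^{-v}i^{-(1-v)/2}.$$
Since $i\asymp_D\log\log X$, the point $Y_0+x\Xi$ is $Q^{-v}(\log\log Q)^{-C}$-approximable for all $x\in[1,2]$ and all $C<(1-v)/2$. \qed

\section{Generalizations and open questions}\label{sec:open}

The proof of Theorem \ref{thm:main}(a) uses only \eqref{eq:H}, which depends only on the affine span of $\cM$. For example, let $m=1$, and let the span be parametrized by $\mathbf x\mapsto(\mathbf x,(1,\mathbf x)A)$. Then \eqref{eq:H} says that the matrix $A$ is of type $\varphi$. If it is, almost every point of $\cM$ is not $\tilde\varphi$-approximable, for every summable $\eta$. If it is not, no point of $\cM$ is of type $\varphi$. This is a convergence theorem of Khintchine--Groshev type which includes affine spans at and beyond the critical exponent.

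\smallskip
Kleinbock \cite[\S4]{K3} also asks about the set $\mathrm{DI}_\vre$ of those $Y$ for which the system
$$\dz{Y\vq}<\vre e^{-t/m},\qquad0<\|\vq\|<\vre e^{t/n}$$
is solvable for all large $t$. Must $\cM\smallsetminus\mathrm{DI}_\vre$ be empty or of full measure? Here too the answer is no. Take $m=n=2$ and $\cM=\R Y_0$, where
$$Y_0=\begin{pmatrix}1&\sqrt2\\ \sqrt2&2\end{pmatrix}.$$
We have $\dz{Y_0\vq}\ge\max_j\dz{\sqrt2q_j}\gg\|\vq\|^{-1}$, so $Y_0\notin\mathrm{DI}_\vre$ for small $\vre$. On the other hand $\|xY_0\vq\|=\sqrt3\,|x|\,|q_1+\sqrt2q_2|$. By Dirichlet's theorem, $xY_0\in\mathrm{DI}_\vre$ whenever $|x|/\vre^2$ is small enough. The argument works for any choice of norms.

\smallskip
Finally, let $C_*(m,n,v)$ be the infimum of the exponents $C>0$ for which Theorem \ref{thm:all}(a) holds at a given $v$. Then
$$C_*(m,n,v)=n-1\quad(v>n),\qquad C_*(m,n,n)=1.$$
For $n=1$ this follows from Khintchine's theorem and \S\ref{sec:res}. For $n\ge2$ the first formula is Theorem \ref{thm:main}. The second follows from Theorem \ref{thm:main}(a) with $\varphi(Q)=Q^{-n}(\log eQ)^{-1-\vre}$, together with \S\ref{sec:res} for $(a,b)=(1,n)$. When $m=1$ this covers every $v$.

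For $n/m\le v<n$ we have shown only that $C_*$ is positive and bounded in terms of $m$ and $n$, and we do not know its value. We also do not know the optimal loss for monotone functions $\varphi$ which are not regular.

\end{document}
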